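\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Finite projectivity of flat modules over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring with total quotient ring $Q$. Suppose that $Q$ has the ascending chain condition on prime ideals, or that the chains of associated primes of $R$ have bounded length. We prove that all flat $R$-modules are finitely projective if and only if they are all singly projective, if and only if every chain $(0:a_1)\subseteq(0:a_1a_2)\subseteq\cdots$ in $R$ terminates. This extends a theorem of Couchot on valuation rings to a class containing all rings of finite Krull dimension, all reduced rings and all arithmetical rings. It follows that flat modules are finitely projective over every commutative ring with the ascending chain condition on annihilators. A question of Couchot on subrings of perfect or noetherian rings is answered in the negative.

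The hypothesis on prime ideals cannot be removed. For each $n\geq1$ we construct a commutative ring over which the inclusion of an $n$-generated submodule into a flat module always factors through a free module, while this fails for $n+1$ generators.
\end{abstract}
\maketitle

This paper deals with the commutative rings over which flatness implies finite projectivity or single projectivity, two notions studied by Jones (\cite{Jon82}) and Azumaya (\cite{Azu87}). For $n\geq1$, say that a ring $R$ satisfies $(F_n)$ if the inclusion of any $n$-generated submodule into a flat module factors through a free module. Thus $(F_1)$ means that all flat modules are singly projective. The conjunction $(F_\infty)$ of these conditions means that all flat modules are finitely projective. Say that $R$ satisfies $(F_0)$ if the chain $(0:a_1)\subseteq(0:a_1a_2)\subseteq\cdots$ terminates for every sequence $(a_k)$ in $R$. We always have
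\[(F_\infty)\ \Rightarrow\ \cdots\ \Rightarrow\ (F_2)\ \Rightarrow\ (F_1)\ \Rightarrow\ (F_0),\]
and we ask when these arrows can be reversed.

Let $Q$ be the total quotient ring of $R$. Zhu proved that subrings of perfect rings and of noetherian rings satisfy $(F_\infty)$ (\cite[Corollary 7]{She91}). He also proved that $(F_1)$ holds if the annihilators of each descending chain of finitely generated ideals are eventually constant (\cite[Theorem 5]{She91}). We quote these two results from \cite{Cou07} and \cite{BCS14}. For a valuation ring, Couchot showed that $(F_\infty)$ and $(F_1)$ are equivalent and hold exactly when $Q$ is artinian (\cite[Theorem 4.12]{Cou07}). He also characterized $(F_\infty)$ when $Q$ is self FP-injective or von Neumann regular (\cite[Theorems 1.8 and 1.9]{Cou07}), and asked whether a ring satisfying $(F_\infty)$ must embed in a left perfect or a left noetherian ring. The closest later work known to us is that of Behboodi, Couchot and Shojaee (\cite{BCS14}). For arithmetical rings, and for reduced rings with compact minimal spectrum, they show that $(F_\infty)$ and $(F_1)$ both mean that $Q$ is pure-semisimple. In all these characterizations $Q$ turns out to be perfect, so that $(F_\infty)$ follows from Zhu's result on subrings.

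Our main result, Theorem~\ref{T:main}, uses no overring. It states that $(F_0)$ implies $(F_\infty)$ whenever $Q$ has the ascending chain condition on prime ideals or the chains of associated primes of $R$ have bounded length. The first hypothesis holds for every ring of finite Krull dimension. The second holds for all the classes treated in the above theorems of \cite{Cou07} and \cite{BCS14}.

In Section~\ref{S:appl} we recover Couchot's three theorems and settle the case of arbitrary reduced rings. We also prove $(F_\infty)$ for rings with the ascending chain condition on annihilators, for which the criterion of Zhu recalled above gives $(F_1)$, and we answer Couchot's question. His companion theorem, on valuation rings whose singly projective modules are all finitely projective, is not considered here.

The last section shows that some hypothesis on primes is necessary: over arbitrary commutative rings, none of the displayed implications is reversible.

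\section{Definitions and preliminaries}
\label{S:def}
Rings are commutative with identity, unless we say otherwise. The annihilator in $R$ of a subset or an element $X$ of a module is written $(0:X)$. An \textbf{associated prime} of $R$ is a prime ideal of the form $(0:x)$ with $x\in R$. If $P$ is a prime ideal, $0_P$ is the kernel of $R\rightarrow R_P$. A module $M$ is \textbf{finitely projective} if the inclusion into $M$ of each finitely generated submodule factors through a free module. It is \textbf{singly projective} if this holds for cyclic submodules. Condition $(F_0)$ is known as the \textbf{acc on d-annihilators}; see \cite{Fro02}.

The \textbf{patch topology} of $\mathrm{Spec}\ R$ is generated by the sets $V(a)$ and $D(a)$, $a\in R$. It is compact and Hausdorff (\cite{Hoc69}). In this topology $V(I)$ is closed for every ideal $I$, and it is open if $I$ is finitely generated. The set of pairs $(L,L')$ of primes with $L\subseteq L'$ is closed, since its complement is the union of the sets $V(a)\times D(a)$.

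By a \textbf{free chain} we mean a sequence of homomorphisms
\[G_0\rightarrow G_1\rightarrow G_2\rightarrow\cdots\]
between free modules of finite rank. Its direct limit $G$ is flat. We write $u_{l,k}:G_k\rightarrow G_l$ and $u_k:G_k\rightarrow G$ for the canonical maps. If $M$ is a module, the chain is \textbf{$M$-stable} if the kernels of the maps $u_{k,0}\otimes M$ are eventually constant. It is \textbf{stable} if it is $R$-stable, that is, if $u_{k,0}(\ker u_0)=0$ for some $k$. So $(F_0)$ says that the free chains all of whose terms are $R$ are stable.

The following lemma is a standard reduction. The method goes back to Bass (\cite{Bas60}), and chain conditions of this kind were tied to finite projectivity in \cite{Azu87} and \cite{She91}. We claim no novelty for the lemma or for its consequence $(F_1)\Rightarrow(F_0)$.

\begin{lemma}\label{L:chain}
Let $n\geq1$. A ring $R$ satisfies $(F_n)$ if and only if every free chain with $G_0=R^n$ is stable.
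\end{lemma}
\textbf{Proof.} Assume $(F_n)$ and consider such a chain. The submodule $u_0(G_0)$ of $G$ is $n$-generated. Hence $u_0=\pi\phi$, where $\phi$ maps $G_0$ to a free module of finite rank and vanishes on $\ker u_0$. For some $k$ we can write $\pi=u_k\pi'$. Then $u_k(u_{k,0}-\pi'\phi)=0$, so $u_{l,0}=u_{l,k}\pi'\phi$ for some $l\geq k$. Therefore $u_{l,0}(\ker u_0)=0$.

Conversely, let $M$ be flat and let $v_0:R^n\rightarrow M$ have kernel $K$. Suppose that $G_0=R^n\rightarrow\dots\rightarrow G_k$ and $v_k:G_k\rightarrow M$ have been constructed with $v_0=v_ku_{k,0}$, and that $u_{k,0}(K)$ contains an element $x\ne0$. Since $v_k(x)=0$, the equational criterion for flatness allows us to factor $v_k$ through a map $G_k\rightarrow G_{k+1}$ which kills $x$, with $G_{k+1}$ free of finite rank. The kernels of the $u_{k,0}$ increase strictly during this process, so it must stop. We then have $u_{k,0}(K)=0$, and the inclusion $v_0(R^n)\rightarrow M$ factors through $G_k$. \qed

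\begin{lemma}\label{L:ext}
Let $R$ be a ring and let $M$ be an $R$-module.
\begin{enumerate}
\item Let $M'$ be a submodule of $M$. If a free chain is $M/M'$-stable and all its tails $G_k\rightarrow G_{k+1}\rightarrow\cdots$ are $M'$-stable, then it is $M$-stable.
\item If $M$ has a finite filtration in which each factor is a torsion-free module over some domain $R/P$, then every free chain is $M$-stable.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$. Let $K$ be the union of the kernels of the maps $u_{l,0}\otimes M$. By $M/M'$-stability there is $k$ such that the image of $K$ in $G_k\otimes M$ lies in $G_k\otimes M'$. Each element of this image is killed by some $u_{l,k}\otimes M'$. By $M'$-stability of the tail, a single $l$ works for all of them.

$(2)$. By $(1)$ we may assume that $M$ is torsion-free over a domain $R/P$, with fraction field $\kappa$. Then $M$ embeds in $\kappa\otimes M$, so the kernel of $u_{k,0}\otimes M$ depends only on the row space over $\kappa$ of the matrix of $u_{k,0}$. These row spaces form a descending chain of finite dimensional spaces. \qed

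\bigskip
For a finitely generated ideal $I$, let $\Gamma_I$ be the ideal of elements of $R$ killed by a power of $I$. For a prime ideal $P$ we put
\[\tau(P)=\bigcup_I\,(0:\Gamma_I),\]
where $I$ ranges over the finitely generated ideals contained in $P$. The union is directed, so $\tau(P)$ is an ideal. We shall use two conditions on $R$:
\begin{itemize}
\item[(A)] for each prime $P$ there is $s\notin P$ with $s\,0_P=0$;
\item[(B)] for each prime $P$ and each sequence $(a_k)$ in $P$, some product $a_1\cdots a_k$ belongs to $\tau(P)$.
\end{itemize}

\begin{lemma}\label{L:AB}
A ring which satisfies $(F_0)$ satisfies \textnormal{(A)} and \textnormal{(B)}.
\end{lemma}
\textbf{Proof.} Suppose that (A) fails at $P$. Given $a_1,\dots,a_k\notin P$, there is $x\in0_P$ with $a_1\cdots a_kx\ne0$, and we choose $a_{k+1}\notin P$ with $a_{k+1}x=0$. The resulting sequence contradicts $(F_0)$.

Let $(a_k)$ be a sequence in $P$. Choose $k$ such that $(0:b)=(0:ab)$, where $b=a_1\cdots a_k$ and $a=a_{k+1}$. Multiplication by $a$ is injective on $Rb$. Hence $b\,\Gamma_{Ra}=0$ and $b\in\tau(P)$. \qed

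\section{Flat modules and prime ideals}
\label{S:main}

\begin{lemma}\label{L:supp}
Let $R$ satisfy \textnormal{(A)} and \textnormal{(B)}, let $C$ be a submodule of a free module $E$ and let $L$ be a prime ideal. Then:
\begin{enumerate}
\item $\mathrm{Supp}\ C=V((0:C))$;
\item if a finitely generated ideal $I$ lies in every prime of $\mathrm{Supp}\ C$ which is contained in $L$, then $tC\subseteq\Gamma_IE$ for some $t\notin L$;
\item if $L$ is minimal in $\mathrm{Supp}\ C$, then $L$ is an associated prime of $R$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$. If $C_P=0$ then $C\subseteq0_PE$, so $(0:C)\nsubseteq P$ by (A). The other inclusion holds for any module.

$(2)$. By $(1)$, $IR_L$ is contained in the radical of $(0:C)R_L$. Since $I$ is finitely generated, $tI^eC=0$ for some $t\notin L$ and some $e\geq1$.

$(3)$. Since $C_L\ne0$, some element of $C$ has a coordinate $r\notin0_L$. We claim that there is $y\in Rr\setminus0_L$ with $Ly\subseteq0_L$. Otherwise we can choose a sequence $(a_k)$ in $L$ such that $a_1\cdots a_kr\notin0_L$ for all $k$. By (B), some product $b=a_1\cdots a_k$ kills $\Gamma_I$ for a finitely generated ideal $I\subseteq L$. By $(2)$ there is $t\notin L$ with $tr\in\Gamma_I$. Then $tbr=0$, so $br\in0_L$, a contradiction.

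Now take $s\notin L$ with $s\,0_L=0$. We have $Lsy=0$ and $sy\notin0_L$, whence $(0:sy)=L$. \qed

\bigskip
To a free chain we attach the modules and the sets
\[C_k=u_{k,0}(\ker u_0)\subseteq\ker u_k,\qquad V_k=\mathrm{Supp}\ C_k.\]
For $l\geq k$ we have $C_l=u_{l,k}(C_k)$, so $V_l\subseteq V_k$. The chain is stable if and only if some $V_k$ is empty. The next lemma is the main step: it says that the sets $V_k$ shrink uniformly near each prime. Its proof begins with the argument by which Bass shows that flat modules over a local perfect ring are free.

\begin{lemma}\label{L:key}
Let $R$ satisfy \textnormal{(A)} and \textnormal{(B)}. Given a free chain, an index $k$ and a prime $P$, there exist $l>k$, $s\notin P$ and a finitely generated ideal $I\subseteq P$ with the following property: each $L\in V_l\cap D(s)$ contains a minimal element $L'$ of $V_k$ such that $I\nsubseteq L'$.
\end{lemma}
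\textbf{Proof.} We keep the same names for maps after localizing at $P$. Choose a family $(e_\lambda)$ in $G_P$ which lifts a basis of $G_P/PG_P$, and let $E$ be the $R_P$-submodule that it generates. In a flat module over a local ring, elements which are independent modulo the maximal ideal are linearly independent (\cite[Theorem 7.10]{Mat86}). So $(e_\lambda)$ is a basis of $E$.

The module $H=G_P/(E+\tau(P)G_P)$ satisfies $H=PH$. If $H$ were non-zero, we could choose $a_1,a_2,\dots$ in $P$ successively so that $a_1\cdots a_iH\ne0$ for all $i$. This contradicts (B), because $\tau(P)H=0$. Hence
\[G_P=E+\tau(P)G_P.\]

Since $G_k$ has finite rank, there are a finitely generated ideal $I\subseteq P$ and a submodule $E_0$ spanned by finitely many $e_\lambda$ such that $u_k((G_k)_P)\subseteq E_0+JG_P$, where $J=(0:\Gamma_I)$. Using a basis of $G_k$, we define $g:(G_k)_P\rightarrow E_0$ such that
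\begin{equation}\label{E:one}
(u_k-g)((G_k)_P)\subseteq JG_P.
\end{equation}
As $E_0$ is free of finite rank, its inclusion into $G_P$ is of the form $u_lh$ for some $l>k$ and some $h:E_0\rightarrow(G_l)_P$. By \eqref{E:one}, the map $u_{l,k}-hg$ becomes zero in $G_P/JG_P$, which is the direct limit of the modules $(G_i)_P/J(G_i)_P$. After increasing $l$, and composing $h$ with the transition map, we therefore have
\begin{equation}\label{E:two}
(u_{l,k}-hg)((G_k)_P)\subseteq J(G_l)_P.
\end{equation}
Finally, choose $s\notin P$ with $s\,0_P=0$.

Let $x\in\Gamma_IG_k\cap\ker u_k$. Since $J\Gamma_I=0$, the maps in \eqref{E:one} and \eqref{E:two} both vanish at $x/1$. The first gives $g(x/1)=0$, and the second then gives $u_{l,k}(x/1)=0$. Thus $u_{l,k}(x)\in0_PG_l$. We have shown that
\begin{equation}\label{E:three}
s\,u_{l,k}(\Gamma_IG_k\cap\ker u_k)=0.
\end{equation}

Now let $L\in V_l\cap D(s)$. Suppose that $I$ lies in every prime of $V_k$ contained in $L$. By Lemma~\ref{L:supp}(2) there is $t\notin L$ with $tC_k\subseteq\Gamma_IG_k\cap\ker u_k$. By \eqref{E:three} we get $stC_l=0$, contrary to $L\in V_l$. So some prime of $V_k$ is contained in $L$ and does not contain $I$. Since $V_k$ is Zariski closed, this prime contains a minimal element $L'$ of $V_k$, and $I\nsubseteq L'$. \qed

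\begin{proposition}\label{P:unstable}
Let $R$ satisfy \textnormal{(A)} and \textnormal{(B)}, and suppose that some free chain is not stable. Then:
\begin{enumerate}
\item $R$ has chains of associated primes of every finite length;
\item $R$ has an infinite strictly ascending chain of prime ideals consisting of zero-divisors.
\end{enumerate}
\end{proposition}
\textbf{Proof.} The sets $V_k$ of this chain are non-empty, and they are Zariski closed by Lemma~\ref{L:supp}(1).

$(1)$. Fix $k$. For each prime $P$ let $l_P$, $s_P$ and $I_P$ be given by Lemma~\ref{L:key}. The set $D(s_P)\cap V(I_P)$ is a patch open neighbourhood of $P$. Finitely many of these sets cover $\mathrm{Spec}\ R$; let $l$ be the largest of the corresponding integers $l_P$. Let $L$ be minimal in $V_k$, and choose a member $D(s_P)\cap V(I_P)$ of the finite cover containing $L$. If $L$ belonged to $V_l\subseteq V_{l_P}$, the lemma would give $L'\in V_k$ with $L'\subseteq L$ and $I_P\nsubseteq L'$. This is impossible, because $L'=L$ by minimality. Hence $V_l$ contains no minimal element of $V_k$.

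By repeating this we obtain $k_0<k_1<\cdots$ such that $V_{k_{j+1}}$ contains no minimal element of $V_{k_j}$. Given $n$, choose $L_n$ minimal in $V_{k_n}$. Then, for $j=n-1,\dots,0$, choose $L_j\subseteq L_{j+1}$ minimal in $V_{k_j}$. All these inclusions are strict, and the $L_j$ are associated primes by Lemma~\ref{L:supp}(3).

$(2)$. By quasi-compactness, $V=\bigcap_kV_k$ is a non-empty Zariski closed set. Let $P$ be a minimal element of $V$. We apply Lemma~\ref{L:key} repeatedly at this prime. We obtain new indices $k_0<k_1<\cdots$ and finitely generated ideals $I_j\subseteq P$ such that each $L\in V_{k_{j+1}}$ with $L\subseteq P$ contains a minimal element of $V_{k_j}$ which does not contain $I_j$. By Lemma~\ref{L:supp}(3), such a minimal element consists of zero-divisors.

Let $Y$ be the set of primes which are contained in $P$ and consist of zero-divisors. It is an intersection of sets $D(a)$, so it is patch closed. Hence the sets
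\[Y_j=(Y\cap V_{k_j})\setminus V(I_j)\]
are patch compact. For each $n$, starting from $P\in V_{k_{n+1}}$ and going down, we find $L_0\subseteq\dots\subseteq L_n$ with $L_j\in Y_j$. Thus the conditions $L_0\subseteq\dots\subseteq L_n$ define a descending sequence of non-empty closed subsets of the compact space $\prod_jY_j$. A point of their intersection is an infinite chain $L_0\subseteq L_1\subseteq\cdots$ with $L_j\in Y_j$ for all $j$.

Suppose that this chain is eventually equal to a prime $L$. Then $L\in V$ and $L\subseteq P$, so $L=P$. But $P$ contains every $I_j$, so it belongs to no $Y_j$. Therefore the chain has infinitely many distinct terms. \qed

\begin{theorem}\label{T:main}
Let $R$ be a commutative ring with total quotient ring $Q$. Assume that $Q$ has the ascending chain condition on prime ideals, or that the chains of associated primes of $R$ have bounded length. The following assertions are equivalent:
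\begin{enumerate}
\item all flat $R$-modules are finitely projective;
\item all flat $R$-modules are singly projective;
\item for every sequence $(a_k)$ in $R$, the chain $(0:a_1)\subseteq(0:a_1a_2)\subseteq\cdots$ terminates;
\item $R$ satisfies \textnormal{(A)} and \textnormal{(B)}.
\end{enumerate}
\end{theorem}
\textbf{Proof.} $(1)\Rightarrow(2)$ is trivial, $(2)\Rightarrow(3)$ follows from Lemma~\ref{L:chain}, and $(3)\Rightarrow(4)$ is Lemma~\ref{L:AB}.

$(4)\Rightarrow(1)$. The primes of $Q$ correspond, with their inclusions, to the primes of $R$ consisting of zero-divisors. So one of the two conclusions of Proposition~\ref{P:unstable} is false. Hence every free chain is stable, and Lemma~\ref{L:chain} gives $(F_n)$ for all $n$. \qed

\section{Quotient rings, reduced rings and annihilators}
\label{S:appl}
Theorem~\ref{T:main} applies whenever $R$ or $Q$ has finite Krull dimension. We now give some classes to which it applies in any dimension. Recall that $R$ is a \textbf{valuation ring} if its ideals form a chain, and that $R$ is \textbf{arithmetical} if its localizations at prime ideals are valuation rings. The ring $Q$ is \textbf{self P-injective} if, for $a,b\in Q$, the inclusion $(0:a)\subseteq(0:b)$ implies $b\in Qa$. Self FP-injective rings have this property.

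\begin{proposition}\label{P:classes}
Suppose that $R$ is reduced, or that $R$ is arithmetical, or that $Q$ is self P-injective. Then distinct associated primes of $R$ are incomparable. In particular, Theorem~\ref{T:main} applies to $R$.
\end{proposition}
\textbf{Proof.} Suppose that $P=(0:x)\subsetneq L=(0:y)$ are primes, and let $a\in L\setminus P$. From $ay=0$ we get $y\in P\subseteq L$, so $y^2=0$ and $R$ is not reduced.

The ideal $R_Ly$ is simple, while $R_Lx\cong R_L/PR_L$ is non-zero and has no simple submodule. So these two ideals of $R_L$ are incomparable, and $R$ is not arithmetical.

Finally, $x$ and $ax$ have the same annihilator in $R$, hence in $Q$. If $Q$ were self P-injective, we would have $sx=bax$ for some $b\in R$ and some regular $s\in R$. Then $s\in P+Ra\subseteq L$, so $sy=0$, which is absurd. \qed

\begin{corollary}\label{C:perfect}
Suppose that $Q$ is zero-dimensional or self P-injective. Then each of the conditions $(F_n)$, $0\leq n\leq\infty$, holds if and only if $Q$ is perfect.
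\end{corollary}
\textbf{Proof.} By \cite[Theorem P]{Bas60}, $Q$ is perfect if and only if it has the descending chain condition on principal ideals. Theorem~\ref{T:main} applies, so it is enough to consider $(F_0)$. This condition holds in $R$ if and only if it holds in $Q$. It therefore suffices to show that, for $a,b\in Q$, the equality $(0:b)=(0:ab)$ implies $Qb=Qab$. This is immediate if $Q$ is self P-injective. If $Q$ is zero-dimensional, then $a$ is regular in the zero-dimensional ring $Q/(0:b)$, so it is a unit there. \qed

\begin{remark}
\textnormal{Corollary~\ref{C:perfect} contains \cite[Theorems 1.8 and 1.9]{Cou07}. It also contains \cite[Theorem 4.12]{Cou07}, because the quotient ring of a valuation ring is self FP-injective (see \cite[Section 3]{Cou07}) and a perfect valuation ring is artinian.}
\end{remark}

For reduced rings, the compactness hypothesis of \cite{BCS14} can now be dropped.

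\begin{corollary}\label{C:reduced}
For a reduced ring $R$ the following assertions are equivalent:
\begin{enumerate}
\item all flat $R$-modules are finitely projective;
\item all flat $R$-modules are singly projective;
\item for each prime $P$, some $s\notin P$ belongs to all the minimal primes which are not contained in $P$.
\end{enumerate}
\end{corollary}
\textbf{Proof.} We have $a\Gamma_{Ra}=0$ for all $a\in R$, so (B) holds. By Theorem~\ref{T:main} and Proposition~\ref{P:classes}, it remains to identify $(3)$ with (A).

Suppose that $s\,0_P=0$ and that a minimal prime $L$ contains an element $t\notin P$. Since $R_L$ is a field, $rt=0$ for some $r\notin L$. Then $r\in0_P$, so $sr=0$ and $s\in L$. Conversely, $0_P$ lies in every prime contained in $P$. So, if $s$ is as in $(3)$, then $s\,0_P$ lies in every minimal prime and is zero. \qed

\begin{corollary}\label{C:acc}
If $R$ has the ascending chain condition on annihilator ideals, then all flat $R$-modules are finitely projective.
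\end{corollary}
\textbf{Proof.} The ring $R$ satisfies $(F_0)$, hence (A). By Theorem~\ref{T:main} it is enough to check that $R$ has finitely many associated primes. Suppose not, and let $J$ be maximal among the annihilator ideals contained in infinitely many associated primes.

We show that $J$ is prime. If $ab\in J$ with $a,b\notin J$, then $J_1=(J:a)$ and $J_2=(J:J_1)$ are annihilator ideals which contain $J$ strictly. Since $J_1J_2\subseteq J$, one of them lies in infinitely many associated primes. This contradicts the choice of $J$.

Take $s\notin J$ with $s\,0_J=0$. If an associated prime $(0:x)$ strictly contains $J$, then $x\in0_J$, so $s\in(0:x)$. The intersection of these infinitely many primes is thus an annihilator ideal containing $J+Rs$. This again contradicts the choice of $J$. \qed

\bigskip
The next result answers the question which precedes \cite[Theorem 1.8]{Cou07}. It also shows that Theorem~\ref{T:main} cannot be proved by embedding $R$ in a perfect or noetherian ring.

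\begin{corollary}\label{C:question}
Let $\Bbbk$ be a field and let $R=\Bbbk[x_1,x_2,\dots]/(x_ix_j\mid i\ne j)$. All flat $R$-modules are finitely projective, but $R$ is not a subring of any left noetherian or left perfect ring, commutative or not.
\end{corollary}
\textbf{Proof.} The ring $R$ embeds naturally in $\prod_i\Bbbk[x_i]$, so it is reduced. The annihilator of $a\in R$ is determined by the set of indices at which $a$ has a non-zero component. This set contains all indices if $a$ has a non-zero constant term, and it is finite otherwise. It decreases along the products $a_1\cdots a_k$. So $R$ satisfies $(F_0)$, and therefore $(F_\infty)$.

Let $S$ be a ring containing elements $x_i$ with $x_i^2\ne0$ and $x_ix_j=0$ for $i\ne j$. The left annihilators of the sets $\{x_j\mid j>i\}$ increase strictly with $i$, so $S$ is not left noetherian. This applies to any ring containing $R$. If $R$ were a subring of a left perfect ring $S$, it would apply to the quotient of $S$ by its Jacobson radical too, because this radical is nil and no $x_i$ is nilpotent. But that quotient is semisimple. \qed

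\section{Flat modules which are not finitely projective}
\label{S:examples}
We fix an integer $n\geq1$ and an algebraically closed field $\Bbbk$, and we put $m=n+1$. Let $X_0,X_1,\dots$ be $m\times m$ matrices whose entries are distinct indeterminates, and set
\[D_j=\Bbbk[X_i\mid i\geq j]/(\det X_i\mid i\geq j),\qquad D=D_0.\]
Each $D_j$ is a domain, because the generic determinant is irreducible and tensor products of domains over $\Bbbk$ are domains. We identify $D_j$ with $D/P_j$, where $P_j$ is generated by the entries of $X_0,\dots,X_{j-1}$. The ring $D_j=D_{j+1}[X_j]/(\det X_j)$ is graded by the degree in the entries of $X_j$, and the quotient map $D_j\rightarrow D_{j+1}$ takes the component of degree zero. Elements of $D_j^m$ are written as rows.

\begin{lemma}\label{L:matrix}
For each $j\geq0$:
\begin{enumerate}
\item if $\alpha\in D_j^m$ and $\alpha X_j=0$, then $\alpha$ has zero image in $D_{j+1}^m$;
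\item $D_j^m/D_j^mX_j$ is non-zero and embeds in $D_j^m$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$. Since $m\geq2$, the component of degree one of $D_j$ is free over $D_{j+1}$ on the entries of $X_j$. It suffices to take the component of degree one of $\alpha X_j$.

$(2)$. The quotient is non-zero because the entries of $X_j$ generate a proper ideal. Let $X_j^*$ be the adjugate of $X_j$. Right multiplication by $X_j^*$ kills $D_j^mX_j$. Conversely, let $\alpha,\beta$ be rows over the domain $D_{j+1}[X_j]$ with $\alpha X_j^*=(\det X_j)\beta$. Multiplying by $X_j$ and cancelling $\det X_j$, we get $\alpha=\beta X_j$. So the kernel of $X_j^*$ on $D_j^m$ is exactly $D_j^mX_j$. \qed

\bigskip
For each $t\geq0$ we define, by descending induction on $j$, a $D_j$-module $W^t_j$ and a column $w^t_j$ of $m$ elements of $W^t_j$. For $j>t$ both are zero. For $j\leq t$ we regard $W^t_{j+1}$ as a $D_j$-module and put
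\[W^t_j=(D_j^m\oplus W^t_{j+1})/\{(\alpha X_j,-\alpha w^t_{j+1})\mid\alpha\in D_j^m\}.\]
The entries of $w^t_j$ are the classes of the standard basis vectors of $D_j^m$. By Lemma~\ref{L:matrix}(1), the natural map $W^t_{j+1}\rightarrow W^t_j$ is injective, and we treat it as an inclusion. For $j\leq t$ we then have
\begin{equation}\label{E:layers}
X_jw^t_j=w^t_{j+1}\qquad\text{and}\qquad W^t_j/W^t_{j+1}\cong D_j^m/D_j^mX_j.
\end{equation}
In particular the entries of $w^t_j$ generate $W^t_j$, and $w^t_t\ne0$. We put
\[N_j=\bigoplus_{t\geq0}W^t_j,\qquad N=N_0.\]
These are $D$-modules, $P_jN_j=0$, the module $N_j/N_{j+1}$ is non-zero and torsion-free over $D_j$, and $\bigcap_jN_j=0$. Consequently an element of $N_j\setminus N_{j+1}$ has annihilator $P_j$, and every element of $D\setminus\bigcup_jP_j$ acts injectively on $N$.

The difference between $n$ and $n+1$ generators comes from Krull's height theorem, through the next lemma.

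\begin{lemma}\label{L:krull}
If an ideal $I$ of $D$ is generated by $n$ elements of $P_j$, then $IN\cap N_j=0$.
\end{lemma}
\textbf{Proof.} We work in one summand $W^t_0$ with $t\geq j$, and we omit the superscript. Let $I_i$ be the radical of $ID_i$ in $D_i$. Since $I_j=0$, it is enough to prove that
\[I_iW_i\cap W_{i+1}\subseteq I_{i+1}W_{i+1}\qquad(0\leq i<j).\]

An element $y$ of the left side is of the form $\gamma w_i$, where $\gamma$ is a row with entries in $I_i$. By \eqref{E:layers}, $\gamma=\alpha X_i$ for some $\alpha=(\alpha_1,\dots,\alpha_m)\in D_i^m$, and $y=\alpha w_{i+1}$. It suffices to show that the image of each $\alpha_p$ in $D_{i+1}$ lies in $I_{i+1}$.

Suppose that this fails for some $p$. Then a prime of $D_{i+1}$ contains $ID_{i+1}$ but not the image of $\alpha_p$. Let $\kappa$ be its residue field. Extend $D_{i+1}\rightarrow\kappa$ to a ring homomorphism
\[\phi:D_i\rightarrow\kappa[T_1,\dots,T_m]_{(T_1,\dots,T_m)}\]
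by sending the $p$-th row of $X_i$ to $(T_1,\dots,T_m)$ and the other rows to zero. This is possible because a matrix with a zero row has zero determinant. The residue of $\phi(d)$ in $\kappa$ is the image of $d$ under $D_i\rightarrow D_{i+1}\rightarrow\kappa$. Hence $\phi(\alpha_p)$ is a unit, and $\phi(ID_i)$ generates a proper ideal with $n$ generators. The radical of this ideal contains the entries of
\[\phi(\gamma)=\phi(\alpha_p)(T_1,\dots,T_m),\]
so it is the maximal ideal. Since the maximal ideal has height $n+1$, this contradicts Krull's height theorem. \qed

\bigskip
We write $D\ltimes N$ for the \textbf{trivial extension} of $D$ by $N$, that is, the ring $D\oplus N$ in which $N$ is an ideal of square zero.

\begin{theorem}\label{T:strict}
The ring $R=D\ltimes N$ satisfies $(F_n)$ but not $(F_{n+1})$. Its associated primes form the single chain $P_0\oplus N\subsetneq P_1\oplus N\subsetneq\cdots$.
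\end{theorem}
\textbf{Proof.} The annihilators of the non-zero elements of $N$ are the primes $P_j\oplus N$. If $d\ne0$, the annihilator of $(d,y)$ is strictly contained in the nilpotent ideal $N$, because $dN\ne0$; so it is not prime. This proves the last assertion.

The matrices $X_0,X_1,\dots$, acting on columns, define a free chain $R^m\rightarrow R^m\rightarrow\cdots$. By \eqref{E:layers}, $u_{t,0}(w^t_0)=w^t_t\ne0$ and $u_{t+1,0}(w^t_0)=0$ for all $t$. So this chain is not stable, and $(F_{n+1})$ fails by Lemma~\ref{L:chain}.

Now consider any free chain with $G_0=R^n$, and put $K=\ker u_0$. Write the matrix of $u_{k,0}$ as $(A_k,Z_k)$, where $A_k$ has entries in $D$ and $Z_k$ has entries in $N$. For a column $x=(d,y)$ with $d\in D^n$ and $y\in N^n$, we have
\[u_{k,0}(x)=(A_kd,\ A_ky+Z_kd).\]
Lemma~\ref{L:ext}(2) applies to each $R$-module $R/N_j$. Hence there are integers $l(j)$ such that
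\begin{equation}\label{E:deep}
u_{k,0}(K)\subseteq N_jG_k\qquad\text{for all }k\geq l(j).
\end{equation}

Put $c=l(0)$. Choose $e$ such that the entries of $Z_c$ lie in $N'=\bigoplus_{t\leq e}W^t_0$, and let $N''=\bigoplus_{t>e}W^t_0$. For $y\in N^n$, let $y''$ be its component in $(N'')^n$. If $x=(d,y)\in K$, then $u_{c,0}(x)=A_cy+Z_cd$ has entries in $N$, and its $N''$-component is $A_cy''$. On columns with entries in $N$, the map $u_{k,c}$ acts through the reduction of its matrix modulo $N$. It follows that
\begin{equation}\label{E:comp}
\text{the $N''$-component of $u_{k,0}(x)$ is $A_ky''$, for all $x\in K$ and $k\geq c$.}
\end{equation}

Let $r(k,j)$ be the rank of $A_k$ over the fraction field of $D_j$. It is non-increasing in each variable. Let $r$ be its least value. We can choose $j>e$ and then $l\geq\max(c,l(j))$ such that $r(k,i)=r$ for all $k\geq l$ and $i\geq j$. We shall prove that $u_{l,0}(K)=0$.

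Let $x=(d,y)\in K$. Since $N_j\subseteq N''$, \eqref{E:deep} and \eqref{E:comp} show that $u_{l,0}(x)=A_ly''$ and that this column has entries in $N_j$. By \eqref{E:comp} there is $k\geq l$ with $A_ky''=0$. For each $i\geq j$, some minor of $A_k$ of size $r$ is outside $P_i$. There are finitely many minors and the $P_i$ increase, so one such minor $s$ is outside $\bigcup_iP_i$. If $r=0$ we take $s=1$.

The rows of $A_k$ are $D$-linear combinations of those of $A_l$, and both matrices have rank $r$ modulo $P_j$. Hence the $r$ rows of $A_k$ used in $s$ form a basis of the row space of $A_l$ over the fraction field of $D_j$. Let $\lambda$ be a row of $A_l$. By Cramer's rule,
\[s\lambda=\mu+(b_1,\dots,b_n),\]
where $\mu$ is a $D$-linear combination of rows of $A_k$ and $b_1,\dots,b_n\in P_j$. Since $\mu y''=0$, the element $s\lambda y''$ lies in $(b_1N+\dots+b_nN)\cap N_j$, which is zero by Lemma~\ref{L:krull}. As $s$ acts injectively on $N$, we get $\lambda y''=0$. Thus $u_{l,0}(x)=0$. The chain is stable, and $(F_n)$ follows from Lemma~\ref{L:chain}. \qed

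\begin{corollary}\label{C:strict}
For each integer $n\geq0$, some commutative ring satisfies $(F_n)$ but not $(F_{n+1})$. In particular, the implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(2)$ of Theorem~\ref{T:main} both fail for general commutative rings.
\end{corollary}
\textbf{Proof.} Only the case $n=0$ is left. Let $R$ be the ring of Theorem~\ref{T:strict} built from $2\times2$ matrices. It satisfies $(F_1)$, hence $(F_0)$. Let $S=R[Y_1,Y_2]/(Y_1^2,Y_2^2)$ and let $J=SY_1+SY_2$. We have $J^3=0$, and each $J^i/J^{i+1}$ is free over $S/J=R$. By Lemma~\ref{L:ext}(1), $S$ satisfies $(F_0)$.

Consider the free chain $S\rightarrow S^2\rightarrow S^2\rightarrow\cdots$ whose first map is $x\mapsto(Y_1x,Y_2x)$ and whose other maps are $X_0,X_1,\dots$. For $a,b\in R$, the first map sends $aY_2+bY_1$ to $Y_1Y_2(a,b)$. Since the chain defined by $X_0,X_1,\dots$ over $R$ is not stable, neither is this one. So $S$ does not satisfy $(F_1)$. \qed

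\bigskip
Each of the two hypotheses of Theorem~\ref{T:main} implies the ascending chain condition on associated primes. We end by showing that this weaker condition does not suffice.

\begin{proposition}\label{P:finite}
There is a commutative ring which satisfies $(F_0)$ but not $(F_2)$, and in which every chain of associated primes is finite.
\end{proposition}
\textbf{Proof.} Take $m=2$. Let $D'=D[z_0,z_1,\dots]$ and $M=\bigoplus_tW^t_0[z_t]$, where $z_i$ acts as zero on $W^t_0[z_t]$ for $i\ne t$. Put $S=D'\ltimes M$. As before, the columns $w_0^t$ show that the chain defined by $X_0,X_1,\dots$ is not stable.

Let $P_{t,j}$ be the kernel of the map $D'\rightarrow D_j[z_t]$ which kills the other $z_i$. By Lemma~\ref{L:matrix}(2), an element of $W^t_j[z_t]\setminus W^t_{j+1}[z_t]$ has annihilator $P_{t,j}$ in $D'$. So the annihilator in $S$ of a non-zero element of $M$ is a finite intersection of ideals $P_{t,j}\oplus M$ with $j\leq t$. The annihilator of an element outside $M$ is contained in the nilradical $M$. Hence each associated prime of $S$ is $M$ or one of these ideals $P_{t,j}\oplus M$. Ideals with different indices $t$ are incomparable, so every chain of associated primes is finite.

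For $a\in D'$, let $h_t(a)$ be the least $j$ such that $a\in P_{t,j}$, or $\infty$ if there is none. The kernel of $a$ on $W^t_0[z_t]$ is determined by $h_t(a)$. Define $h(a)$ in the same way from the maps $D'\rightarrow D_j$ which kill all the $z_i$. Then $h(a)\leq h_t(a)$, with equality if $z_t$ does not occur in $a$.

Let $b_k=a_1\cdots a_k$ with $a_i\in D'$. The sequences $h(b_k)$ and $h_t(b_k)$ are non-increasing in $k$, so each is eventually constant. Suppose that $h(b_k)$ is constant for $k\geq c$. If $z_t$ does not occur in $b_c$, then for $k\geq c$ we have
\[h(b_c)=h(b_k)\leq h_t(b_k)\leq h_t(b_c)=h(b_c).\]
Only finitely many indices $t$ remain, so the kernels of the $b_k$ on $M$ are eventually constant. Since $S/M$ is a domain, $S$ satisfies $(F_0)$ by Lemma~\ref{L:ext}. \qed

\begin{thebibliography}{9}

\bibitem{Azu87}
G.~Azumaya.
\newblock Finite splitness and finite projectivity.
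\newblock {\em J. Algebra}, 106:114--134, (1987).

\bibitem{Bas60}
H.~Bass.
\newblock Finitistic dimension and a homological generalization of semi-primary rings.
\newblock {\em Trans. Amer. Math. Soc.}, 95:466--488, (1960).

\bibitem{BCS14}
M.~Behboodi, F.~Couchot and S.H. Shojaee.
\newblock $\Sigma$-semi-compact rings and modules.
\newblock {\em J. Algebra Appl.}, 13, (2014). arXiv:2203.03255.

\bibitem{Cou07}
F.~Couchot.
\newblock Flat modules over valuation rings.
\newblock {\em J. Pure Appl. Algebra}, 211:235--247, (2007). Statements are numbered as in arXiv:0706.0111.

\bibitem{Fro02}
D.~Frohn.
\newblock Modules with $n$-acc and the acc on certain types of annihilators.
\newblock {\em J. Algebra}, 256:467--483, (2002).

\bibitem{Hoc69}
M.~Hochster.
\newblock Prime ideal structure in commutative rings.
\newblock {\em Trans. Amer. Math. Soc.}, 142:43--60, (1969).

\bibitem{Jon82}
M.F. Jones.
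\newblock Flatness and f-projectivity of torsion-free modules and injective modules.
\newblock In {\em Advances in Non-commutative Ring Theory}, number 951 in Lecture Notes in Mathematics, pages 94--116. Springer-Verlag, (1982).

\bibitem{Mat86}
H.~Matsumura.
\newblock {\em Commutative Ring Theory}.
\newblock Cambridge University Press, Cambridge, (1986).

\bibitem{She91}
S.~Zhu (Zhu Shenglin).
\newblock On rings over which every flat left module is finitely projective.
\newblock {\em J. Algebra}, 139:311--321, (1991).

\end{thebibliography}
\end{document}
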